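\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{neu}{}[section]
\newtheorem{Prop}[neu]{Proposition}
\newtheorem{Lemma}[neu]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Rmk}[neu]{Remark}
\newtheorem{Def}[neu]{Definition}
\newtheorem*{Qu*}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\pr}{\mathrm{pr}}

\numberwithin{equation}{section}

\begin{document}

\title{Persistent leaf-wise intersections and the spectral capacity}
\author{Claude}
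\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Moser's leaf-wise intersection problem on the energy levels of an arbitrary proper Hamiltonian. We prove that a Hamiltonian diffeomorphism has leaf-wise intersection points on an open set of levels of full measure, as long as its Hofer norm is smaller than the spectral capacities of the two sides of the level. These points have locally bounded return time and survive $C^1$-small deformations of the level. No contact type or stability condition is imposed. In $\R^{2n}$ the bound on the Hofer norm is sharp. For levels enclosing the zero section of a cotangent bundle no bound is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\om)$ be a connected symplectic manifold which is either closed and symplectically aspherical or the completion of a Liouville domain. Let $H:M\to\R$ be smooth, proper and bounded from below, and let $\phi_H^\tau$ be its Hamiltonian flow. For a regular value $E$ the orbits of this flow are the leaves of the characteristic foliation of $\Sigma_E:=H^{-1}(E)$. Given a compactly supported Hamiltonian diffeomorphism $\phi\in\Ham_c(M,\om)$, a point $x\in\Sigma_E$ is a \emph{leaf-wise intersection point with return time} $\tau\in\R$ if
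\begin{equation}\label{eqn:leafwise}
\phi_H^\tau(\phi(x))=x\;.
\end{equation}
On hypersurfaces of restricted contact type such points exist whenever the Hofer norm $\|\phi\|$ is small \cite{Ho,Gi,AF,Gu}. On general hypersurfaces this fails: Ginzburg and G\"urel \cite{GG} found a closed hypersurface in $\R^{2n}$ on which Hamiltonian diffeomorphisms of arbitrarily small Hofer norm have no leaf-wise intersection point. Their example leaves the following problem.

\begin{Qu*}
Given $H$ and $\phi$, how large can the set of levels without leaf-wise intersection points be?
\end{Qu*}

We fix a Riemannian metric on $M$ and set $\|F\|_{C^1}:=\sup|F|+\sup|dF|$.

\begin{Def}\label{def:persistent}
A regular value $E$ of $H$ is \emph{$T$-persistent} for $\phi$ if there is $\epsilon>0$ with the following property. For every smooth $H'$ with $\|H'-H\|_{C^1}<\epsilon$ there are $x\in\{H'=E\}$ and $\tau\in[-T,T]$ such that $\phi_{H'}^\tau(\phi(x))=x$. We write $\PP_T$ for the set of these values. The elements of $\PP:=\bigcup_{T>0}\PP_T$ are called \emph{persistent}.
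\end{Def}

Since one may add small constants to $H'$, the sets $\PP_T$ and $\PP$ are open. For an open set $U\subset M$ let $\capa(U)\in[0,\infty]$ be its spectral capacity, see \eqref{eqn:capacity}. It is at least the Hofer--Zehnder capacity of $U$, and hence at least the Gromov width. We set
\begin{equation}
\kappa(E):=\min\big\{\capa(\{H<E\}),\,\capa(\{H>E\})\big\}\;.
\end{equation}
This number is positive for every non-empty regular level. Our main result reads as follows.

\begin{ThmA}
For every $\phi\in\Ham_c(M,\om)$ almost every $E$ in the interval
\[
I_\phi:=\{E\in\R\mid\|\phi\|<\kappa(E)\}
\]
is persistent. In particular, the values $E\in I_\phi$ for which $\Sigma_E$ carries no leaf-wise intersection point lie in a closed set of measure zero, and they are nowhere dense.
\end{ThmA}

In $\R^{2n}$ only the bounded side of the level matters.

\begin{ThmB}
Let $M=\R^{2n}$. For every $\phi\in\Ham_c(\R^{2n})$ almost every $E$ with $\|\phi\|<\capa(\{H<E\})$ is persistent.
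\end{ThmB}

\begin{Rmk}
Theorem B is optimal in two respects. By \cite{GG} one cannot replace ``almost every'' by ``every'', however small $\|\phi\|$ is. Moreover, one cannot replace $\capa$ by $\lambda\cdot\capa$ with $\lambda>1$. Indeed, for $H=\pi|z|^2$ we have $\capa(\{H<E\})=E$, and there is $\phi$ with $\|\phi\|<\lambda$ which displaces $\{H\leq1\}$. This $\phi$ has no leaf-wise intersection point on any level $E\in(\|\phi\|/\lambda,1)$.
\end{Rmk}

If both sides have infinite capacity, then Theorem A applies to all Hamiltonian diffeomorphisms.

\begin{ThmC}
Let $M=T^*Q$ with $Q$ closed and connected. For every $\phi\in\Ham_c(T^*Q)$ almost every $E>\max_{q\in Q}H(q,0)$ is persistent.
\end{ThmC}

The levels in Theorem C need not be fiberwise convex, fiberwise star-shaped, or of contact type.

\begin{Rmk}
Suppose that the system $H$ is disturbed during the time interval $[0,1]$ by a compactly supported Hamiltonian $K_t$. The map $\phi=(\phi_H^1)^{-1}\circ\phi^1_{H+K}$ is generated by $K_t\circ\phi_H^t$, so $\|\phi\|$ is at most the Hofer norm of $K$. A leaf-wise intersection point of $\phi$ is the initial condition of a motion which, once the disturbance is over, continues on the unperturbed orbit on which it started.
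\end{Rmk}

The proof of Theorem A goes as follows. We add to the Hamiltonian of $\phi$ a function of $H$ which has a narrow and steep valley along $\Sigma_E$, and we fill the valley up to height $t$. A Mayer--Vietoris argument shows that the lowest spectral invariant grows by a definite amount while the valley is filled, no matter how narrow it is. On the other hand, if neither of the two levels bounding the filled part is persistent, then the spectral invariant lies in a null set which does not depend on $t$. Hence $\PP$ has positive lower density at $E$, and Lebesgue's density theorem completes the argument.

\begin{Rmk}
The argument uses that $\Sigma_E$ separates $M$. We prove nothing about coisotropic submanifolds of higher codimension, and we give no lower bound on the number of leaf-wise intersection points other than one.
\end{Rmk}

\subsection{History of the problem and related results}

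Leaf-wise intersection points were introduced by Moser \cite{Mo}. He and Banyaga \cite{Ba} proved their existence for $C^1$-small maps. Ekeland--Hofer \cite{EH} and Hofer \cite{Ho} treated hypersurfaces of restricted contact type in $\R^{2n}$, and Hofer's theorem requires only that $\|\phi\|$ be smaller than a capacity of the enclosed domain. Ginzburg \cite{Gi} extended this to subcritical Stein manifolds by means of action selectors. Albers--Frauenfelder \cite{AF} treated hypersurfaces of restricted contact type in convex exact manifolds, and they removed the bound on $\|\phi\|$ when Rabinowitz Floer homology does not vanish. Further results under contact type conditions are due to G\"urel \cite{Gu} and Kang \cite{Ka}. Ziltener obtained existence when the characteristic foliation is a fibration \cite{Zi1}, and on arbitrary closed coisotropic submanifolds when the whole Hamiltonian isotopy is $C^0$-small \cite{Zi2}.

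Theorem B removes the contact type condition from Hofer's theorem at the cost of a closed null set of levels. Theorem C does the same for the global existence result of \cite{AF} in the case of cotangent bundles.

The model for such statements is the almost existence theorem for closed characteristics of Hofer--Zehnder \cite{HZ1,HZ2} and Struwe \cite{St}. From it we take the idea of studying a min-max value as a monotone function of a parameter. The use of the fact that the action spectrum is small, in order to control a selector along a deformation, is classical as well \cite{HZ2,Sc}. Proposition \ref{prop:max} is a version of the max formula of Humili\`ere--Le Roux--Seyfaddini \cite{HLS}, see also Tanny \cite{Ta}. We prove it with the acyclic square on which Varolgunes \cite{Va} bases his Mayer--Vietoris sequence.

\section{Spectral invariants of a filled valley}

We write $|A|$ for the Lebesgue measure of $A\subset\R$. Let $\HH$ be the space of smooth functions $F:S^1\times M\to\R$ which outside a compact subset of $M$ depend only on $t\in S^1=\R/\Z$. The action of a contractible loop $\gamma$ with capping disk $\bar\gamma$ is
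\[
\A_F(\gamma):=\int_0^1F(t,\gamma(t))\,dt-\int\bar\gamma^*\om\;.
\]
The sign of Hamiltonian vector fields is chosen so that the critical points of $\A_F$ are the contractible $1$-periodic orbits of $F$. The set of critical values is denoted by $\Spec(F)$.

We use Floer homology with $\Z/2$ coefficients, with a differential that decreases the action. If $M$ is open, Floer complexes are formed with non-degenerate Hamiltonians which outside a large Liouville domain are affine in the radial coordinate, with small positive slope. In both cases Floer homology is canonically isomorphic to $H_*(M;\Z/2)$. For a non-degenerate Hamiltonian $F$ let $c(F)$ be the infimum of those $a$ for which the point class is represented in the subcomplex $\CF^{<a}(F)$ generated by orbits of action less than $a$. By approximation, with slopes tending to zero in the open case, one obtains a function $c:\HH\to\R$. It has the following properties, see \cite{Sc,FS,FGS} and, for the measure of the spectrum, \cite{Oh}.
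\begin{enumerate}
\item[(S1)] $c(F)\in\Spec(F)$, and $\Spec(F)$ is compact and has measure zero.
\item[(S2)] $\int_0^1\min_M(F_t-F'_t)\,dt\leq c(F)-c(F')\leq\int_0^1\max_M(F_t-F'_t)\,dt$.
\end{enumerate}
In particular $c(0)=0$, the function $c$ is monotone, and $c(F+a)=c(F)+a$ for $a\in\R$. By (S2) it extends to continuous Hamiltonians which depend only on $t$ outside a compact set, and (S2) remains valid for these. For autonomous $u$ the number $-c(-u)$ is the usual action selector of $u$, the one associated with the fundamental class. The spectral capacity of an open set $U$ is
\begin{equation}\label{eqn:capacity}
\capa(U):=\sup\{-c(-u)\mid u\in C_c^\infty(U),\;u\geq0\}\;.
\end{equation}
It dominates the Hofer--Zehnder capacity \cite{FGS}.

The Hofer norm of a compactly supported Hamiltonian $G$ is $\|G\|:=G_+-G_-$, where
\[
G_+:=\int_0^1\max_MG_t\,dt\;,\qquad G_-:=\int_0^1\min_MG_t\,dt\;.
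\]
The norm $\|\phi\|$ is the infimum of $\|G\|$ over all $G$ with time-one map $\phi$. Reparametrizing time changes neither $\|G\|$ nor $\phi$, so we only consider $G\in\HH$ with $G_t=0$ for $t\in[0,\frac12]$. We also fix a smooth function $\rho:S^1\to[0,\infty)$ with support in $(0,\frac12)$ and integral one. Separating the time supports in this way turns leaf-wise intersection points into periodic orbits. This device and the next lemma are taken from \cite{Gi,AF}.

\begin{Lemma}\label{lemma:orbits}
Let $f:\R\to\R$ be smooth and constant near $+\infty$, and let $\gamma$ be a $1$-periodic orbit of $\rho f(H)+G$. Then $H(\gamma(t))$ equals a constant $r$ for $t\in[0,\frac12]$, and $x=\gamma(\frac12)$ satisfies \eqref{eqn:leafwise} with $\tau=f'(r)$. If $\tilde f$ has the same value and derivative as $f$ at $r$, then $\gamma$ is also an orbit of $\rho\tilde f(H)+G$, with the same action if $\gamma$ is contractible.
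\end{Lemma}

\begin{proof}
On $[0,\frac12]$ we have $\dot\gamma=\rho f'(H(\gamma))X_H(\gamma)$. Hence $H(\gamma)$ is constant there and $\gamma(\frac12)=\phi_H^{f'(r)}(\gamma(0))$. On $[\frac12,1]$ the loop follows the flow of $G$, so $\gamma(0)=\gamma(1)=\phi(x)$. Finally, only $f(r)$ and $f'(r)$ enter the equation for $\gamma$ and its action.
\end{proof}

We call $r$ the \emph{level} of $\gamma$.

\begin{Lemma}\label{lemma:comparison}
If $F$ is continuous, autonomous and constant outside a compact set, then
\[
c(F)+G_-\leq c(\rho F+G)\leq c(F)+G_+\;.
\]
\end{Lemma}

\begin{proof}
By (S2) we may assume that $F$ is smooth, and it suffices to show $c(\rho F)=c(F)$. The spectrum of $(\lambda\rho+1-\lambda)F$ does not depend on $\lambda\in[0,1]$. Thus $c((\lambda\rho+1-\lambda)F)$ is a continuous function of $\lambda$ with values in a null set, and so it is constant.
\end{proof}

\subsection{A valley of arbitrary width}

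The following estimate does not depend on the distance between the supports of $g_-$ and $g_+$. This is the reason why the threshold in Theorem A involves only the two sides of the level.

\begin{Prop}\label{prop:max}
Let $E$ be a regular value of $H$, and set $M_-:=\{H<E\}$ and $M_+:=\{H>E\}$. Let $g_\pm\in\HH$ be autonomous and non-negative, with support in $M_\pm$. Then
\[
c(g_-+g_+)=\max\{c(g_-),c(g_+)\}\;.
\]
\end{Prop}

\begin{proof}
The inequality ``$\geq$'' follows from monotonicity. For the converse we fix a number $a>\max\{c(g_-),c(g_+)\}$. Note that $a>0$.

\smallskip
\noindent\underline{Step 1}: Perturbation. Choose a Morse function $m_0$ on $M$ and a collar $N=H^{-1}([E-\eta,E+\eta])$ of regular levels such that $m_0=H-E$ and $g_\pm=0$ on $N$. If $M$ is open, we choose a Liouville domain $W$ which contains $N$ in its interior and outside of which $g_\pm$ are constant, and we let $m_0$ be the radial coordinate outside $W$. For small $\epsilon>0$ the $1$-periodic orbits of $m:=\epsilon m_0$ are its critical points. They are non-degenerate and do not lie in $N$.

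Next we choose time-dependent functions $\tilde g_\pm\geq0$, arbitrarily $C^0$-close to $g_\pm$, which vanish on $N\cup M_\mp$, are constant outside $W$, and satisfy:
\begin{itemize}
\item[(i)] all $1$-periodic orbits of $m+\tilde g_\pm$ are non-degenerate;
\item[(ii)] $m$ and $m+\tilde g_\pm$ have no common $1$-periodic orbit in $M_\pm$.
\end{itemize}
To find them, first add to $g_\pm$ a small function which is positive on $M_\pm\setminus N$, zero elsewhere, and constant outside $W$. The collar $N$ is invariant under the resulting flow and contains no $1$-periodic orbit, and the same holds for the closure of $M\setminus W$. So the orbits in $M_\pm$ stay in a compact subset of the region where the function is positive. A small generic perturbation near this compact set achieves (i) and (ii) and preserves non-negativity.

For $(i,j)\in[0,1]^2$ set $F_{ij}:=m+i\tilde g_-+j\tilde g_+$. If $\epsilon$ and the perturbations are small, then $c(F_{10})<a$, $c(F_{01})<a$, and all generators of $\CF(F_{00})$ have action less than $a$. Every $1$-periodic orbit of $F_{ij}$ lies in $M_-$ or in $M_+$. Those in $M_-$, together with their actions, depend only on $i$, and those in $M_+$ depend only on $j$. In particular, the four Hamiltonians at the corners of the square are non-degenerate.

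\smallskip
\noindent\underline{Step 2}: An acyclic square. A path in $[0,1]^2$ along which $i$ and $j$ do not increase defines a homotopy $F^s$ with $\partial_sF^s\leq0$. A solution $w$ of the corresponding Floer equation from $\gamma_-$ to $\gamma_+$ satisfies
\begin{equation}\label{eqn:energy}
\A_{F^{-\infty}}(\gamma_-)-\A_{F^{+\infty}}(\gamma_+)=\iint|\partial_sw|^2\,ds\,dt-\iint(\partial_sF^s)(t,w)\,ds\,dt\geq0\;.
\end{equation}
The action therefore drops strictly unless $w$ is independent of $s$. An $s$-independent solution is a common orbit of all $F^s$. By (ii) it can lie in $M_-$ only if $i$ does not pass from $1$ to $0$, and in $M_+$ only if $j$ does not pass from $1$ to $0$. So the $s$-independent solutions are the following:
\begin{itemize}
\item along an edge with $i$ constant, the orbits in $M_-$;
\item along an edge with $j$ constant, the orbits in $M_+$;
\item along a path from $(1,1)$ to $(0,0)$, none.
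\end{itemize}
Near each of these solutions the Hamiltonian does not depend on $s$. Hence they preserve the action, and they are regular. Indeed, they have index zero, and the linearized operator is injective because the Hessian of the action is non-degenerate and is monotone along any element of the kernel. All other solutions are regular for generic $s$-dependent almost complex structures \cite{FHS}. In the open case the slope at infinity is fixed, so the maximum principle applies.

Thus the four edges give continuation maps, and the paths from $(1,1)$ to $(0,0)$ give a chain homotopy between the two compositions $\CF(F_{11})\to\CF(F_{00})$. Together with the Floer differentials these maps form a differential $D$ on
\[
C:=\CF(F_{11})\oplus\CF(F_{10})\oplus\CF(F_{01})\oplus\CF(F_{00})\;.
\]
By \eqref{eqn:energy} it does not increase the action. Its action-preserving part sends each orbit of $F_{i1}$ in $M_-$ to the same orbit of $F_{i0}$, sends each orbit of $F_{1j}$ in $M_+$ to the same orbit of $F_{0j}$, and has no other terms. This matches all generators in pairs, so the associated graded complex is acyclic. As there are finitely many generators, the subcomplex $C^{<a}$ is acyclic too.

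\smallskip
\noindent\underline{Step 3}: Conclusion. Choose cycles $z_{10}\in\CF^{<a}(F_{10})$ and $z_{01}\in\CF^{<a}(F_{01})$ representing the point class. Their images in $\CF(F_{00})=\CF^{<a}(F_{00})$ are homologous. Hence there is $b\in\CF^{<a}(F_{00})$ such that $(0,z_{10},z_{01},b)$ is a $D$-cycle in $C^{<a}$. By Step 2 it is the boundary of an element of $C^{<a}$. The first component $z_{11}\in\CF^{<a}(F_{11})$ of this element is a cycle whose image in $\CF(F_{10})$ is homologous to $z_{10}$. Therefore $z_{11}$ represents the point class, and $c(F_{11})\leq a$. Letting $\epsilon$ and the perturbations tend to zero we obtain $c(g_-+g_+)\leq a$.
\end{proof}

\subsection{Almost every level has few return times}

We denote by $\RR(E)\subset\R$ the set of all $\tau$ for which \eqref{eqn:leafwise} has a solution $x\in\Sigma_E$. Since $H$ is proper, the set
\begin{equation}\label{eqn:Z}
Z:=\{(E,\tau)\in\R^2\mid\tau\in\RR(E)\}
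\end{equation}
is closed.

\begin{Prop}\label{prop:null}
The set $Z$ has measure zero in $\R^2$. Consequently $|\RR(E)|=0$ for almost every $E$.
\end{Prop}

This is proved in Appendix \ref{appendix}. It allows us to tilt the bottom of the valley so that no periodic orbit lies on it.

\subsection{Persistent values have positive density}

\begin{Prop}\label{prop:density}
Let $E$ be a regular value of $H$ such that $\|\phi\|<\kappa(E)$ and such that $\RR(E)$ is not a neighborhood of $0$. Then there are $h>\delta>0$ such that for all sufficiently large $s$
\begin{equation}\label{eqn:density}
\Big|\PP_{s+1}\cap\big[E-\tfrac hs,E+\tfrac hs\big]\Big|\geq\frac\delta s\;.
\end{equation}
\end{Prop}

\begin{proof}
We first make a number of choices which do not depend on $s$. Choose $G$ generating $\phi$, and numbers $\kappa_0$ and $\delta\in(0,1)$, with
\begin{equation}\label{eqn:constants}
\|G\|+5\delta\leq\kappa_0<\kappa(E)\;.
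\end{equation}
Let $M_\pm$ be as in Proposition \ref{prop:max}. By \eqref{eqn:capacity} there are non-negative functions $u_\pm\in C_c^\infty(M_\pm)$ with $c(-u_\pm)\leq-\kappa_0$. Fix $h>\delta$ such that $u_\pm\leq h$.

Let $\theta:\R\to[0,h+\delta]$ be smooth, even, non-decreasing on $[0,\infty)$, zero near $0$ and constant near infinity, with
\[
\theta(v)=|v|\qquad\text{for }\delta\leq|v|\leq h\;.
\]
Let $\chi:\R\to[-1,1]$ be smooth and compactly supported with $\chi'=1$ near $E$. Finally, pick $\xi\notin\RR(E)$ with $|\xi|\leq\delta$.

Now let $s$ be so large that every $r\in[E-\frac hs,E+\frac hs]$ is a regular value of $H$ and satisfies
\begin{equation}\label{eqn:tilt}
\chi'(r)=1\qquad\text{and}\qquad\xi\notin\RR(r)\;.
\end{equation}
This is possible because $Z$ is closed. For $t\in[\delta,h]$ we define
\[
\theta_s(r):=\theta\big(s(r-E)\big)\;,\qquad f:=\xi\chi+\theta_s\;,\qquad f_t:=\xi\chi+\max\{\theta_s,t\}\;,
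\]
and
\[
\sigma(t):=c\big(\rho f_t(H)+G\big)\;,\qquad A:=\Spec\big(\rho f(H)+G\big)\;.
\]
From here on $t$ denotes the filling height. By (S2) the function $\sigma$ is non-decreasing and $1$-Lipschitz. The function $f$ is smooth, so $|A|=0$ by (S1).

\medskip
\noindent\underline{Claim 1}: $\sigma(h)-\sigma(\delta)\geq\delta$.

\begin{proof}[Proof of Claim 1]
Write $\theta_s(H)=g_-+g_+$ with $g_\pm$ supported in $M_\pm$. The function $g_\pm$ is at most $h+\delta$ and vanishes on the support of $u_\mp$. Hence $g_\pm\leq h+\delta-u_\mp$, and therefore $c(g_\pm)\leq h+\delta-\kappa_0$. Proposition \ref{prop:max} yields
\[
c(\theta_s(H))\leq h+\delta-\kappa_0\;.
\]
We have $f_\delta\leq\theta_s+2\delta$ and $f_h\geq h-\delta$. So Lemma \ref{lemma:comparison} gives
\[
\sigma(\delta)\leq h+3\delta-\kappa_0+G_+\qquad\text{and}\qquad\sigma(h)\geq h-\delta+G_-\;.
\]
Subtracting and using \eqref{eqn:constants} we get $\sigma(h)-\sigma(\delta)\geq\kappa_0-\|G\|-4\delta\geq\delta$.
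\end{proof}

\noindent\underline{Claim 2}: Let $t\in(\delta,h)$ and $E^\pm:=E\pm\frac ts$. If neither $E^-$ nor $E^+$ lies in $\PP_{s+1}$, then $\sigma(t)\in A$.

\begin{proof}[Proof of Claim 2]
By Definition \ref{def:persistent} there are functions $H_k^\pm$ with $\|H_k^\pm-H\|_{C^1}\to0$ such that $\{H_k^\pm=E^\pm\}$ contains no leaf-wise intersection point with return time in $[-s-1,s+1]$, where return times refer to the flow of $H_k^\pm$. Let $\beta^\pm\in C_c^\infty(\R,[0,1])$ have disjoint supports and be equal to $1$ near $E^\pm$. Set
\[
H_k:=H+\beta^-(H)(H_k^--H)+\beta^+(H)(H_k^+-H)\;.
\]
Then $H_k=H$ outside a fixed compact set and $H_k\to H$ in $C^1$. For large $k$ we have $\{H_k=E^\pm\}=\{H_k^\pm=E^\pm\}$, and $H_k=H_k^\pm$ near this set. By compactness there are numbers $\epsilon_k>0$, $\epsilon_k\to0$, with the following property:
\begin{itemize}
\item[$(*)$] no level $\{H_k=r\}$ with $|r-E^\pm|\leq\epsilon_k$ contains a leaf-wise intersection point with return time in $[-s-1,s+1]$.
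\end{itemize}

The function $f_t$ has slope $\xi$ on $(E^-,E^+)$ and equals $f$ outside this interval. It is smooth except for two convex corners at $E^\pm$, where affine pieces of slopes $\xi$ and $\xi\pm s$ meet. We round these corners convexly inside the intervals $|r-E^\pm|<\epsilon_k$. This gives smooth functions $f_{t,k}$ which converge uniformly to $f_t$ and satisfy $|f_{t,k}'|\leq s+1$ on the closures of these intervals. By (S2)
\[
a_k:=c\big(\rho f_{t,k}(H_k)+G\big)\longrightarrow\sigma(t)\;.
\]

By (S1) the number $a_k$ is the action of a contractible $1$-periodic orbit $\gamma_k$ of $\rho f_{t,k}(H_k)+G$. Outside a fixed compact set all orbits are constant and have the same action, so we may assume that the $\gamma_k$ lie in a fixed compact set. We apply Lemma \ref{lemma:orbits} with $H_k$ in place of $H$ and denote by $r_k$ the level of $\gamma_k$. By $(*)$ we have $|r_k-E^\pm|>\epsilon_k$. After passing to a subsequence, one of two cases occurs for all $k$.

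In the first case $r_k\in(E^-,E^+)$. Then $f_{t,k}'(r_k)=\xi$, so the points $x_k=\gamma_k(\frac12)$ satisfy $\phi_{H_k}^\xi(\phi(x_k))=x_k$. The vector fields $X_{H_k}$ converge uniformly to the smooth vector field $X_H$, so their flows converge by Gronwall's inequality. A limit point of $(x_k)$ is therefore a leaf-wise intersection point for $H$ with return time $\xi$, on a level in $[E^-,E^+]$. This contradicts \eqref{eqn:tilt}.

Hence we are in the second case $r_k\notin[E^-,E^+]$. Here $f_{t,k}=f$ near $r_k$. By Lemma \ref{lemma:orbits} the loop $\gamma_k$ is an orbit of $\rho f(H_k)+G$ with action $a_k$. These Hamiltonians converge in $C^1$ to $\rho f(H)+G$. By the Arzel\`a--Ascoli theorem and the orbit equation, a subsequence of $(\gamma_k)$ converges in $C^1$ to a contractible $1$-periodic orbit of $\rho f(H)+G$. Its action is $\lim a_k=\sigma(t)$. Thus $\sigma(t)\in A$.
\end{proof}

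Let $B$ be the open set of those $t\in(\delta,h)$ for which at least one of $E\pm\frac ts$ lies in $\PP_{s+1}$. By the intermediate value theorem and Claim 2
\[
\big(\sigma(\delta),\sigma(h)\big)\subset A\cup\sigma(B)\;.
\]
Since $|A|=0$ and $\sigma$ is $1$-Lipschitz, Claim 1 implies
\[
\delta\leq|\sigma(B)|\leq|B|\leq s\,\Big|\PP_{s+1}\cap\big[E-\tfrac hs,E+\tfrac hs\big]\Big|\;.
\]
This is \eqref{eqn:density}.
\end{proof}

\begin{Rmk}
Proposition \ref{prop:density} applies to every regular value $E\in I_\phi$ whose level has no leaf-wise intersection point, since then $\RR(E)=\emptyset$. For small $r>0$, a definite proportion of the levels within distance $r$ of such an $E$ therefore carry leaf-wise intersection points with return time $O(1/r)$.
\end{Rmk}

\subsection{Proof of Theorem A}

The set $I_\phi$ is an interval because $\capa(\{H<E\})$ is non-decreasing and $\capa(\{H>E\})$ is non-increasing in $E$. By Sard's theorem and Proposition \ref{prop:null}, almost every $E\in I_\phi$ is a regular value with $|\RR(E)|=0$. For each such $E$, Proposition \ref{prop:density} gives
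\[
\liminf_{r\to0}\frac{|\PP\cap[E-r,E+r]|}{2r}\geq\frac{\delta}{2h}>0\;.
\]
By Lebesgue's density theorem this quotient tends to zero at almost every point of $\R\setminus\PP$. Hence $|I_\phi\setminus\PP|=0$.

Since $\PP$ is open, $\overline{I_\phi}\setminus\PP$ is a closed set of measure zero, and in particular it is nowhere dense. Taking $H'=H$ in Definition \ref{def:persistent} shows that it contains every $E\in I_\phi$ whose level has no leaf-wise intersection point. \qed

\subsection{Proofs of Theorems B and C}

Let $M$ be the completion of a Liouville domain. For every $E$ the set $\{H>E\}$ has compact complement. Pushing a small Darboux ball in the cylindrical end outwards with the Liouville flow, we find Darboux balls of arbitrarily large capacity in $\{H>E\}$. Thus $\capa(\{H>E\})=\infty$ and
\[
\kappa(E)=\capa(\{H<E\})\;.
\]
For $M=\R^{2n}$ Theorem A now becomes Theorem B.

Let $M=T^*Q$. The comparison of Hamiltonian with Lagrangian spectral invariants \cite{MVZ} shows that $c(F)\leq a$ for every compactly supported $F$ which is equal to the constant $a$ on the zero section. If $E>\max_qH(q,0)$, then $\{H<E\}$ is a neighborhood of the zero section. So for every $b>0$ it supports a function $u\geq0$ which equals $b$ on the zero section, and $-c(-u)\geq b$. Hence $\kappa(E)=\infty$, and Theorem C follows from Theorem A. \qed

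\appendix

\section{The set of return times is a null set}\label{appendix}

Here we prove Proposition \ref{prop:null}. No transversality is assumed.

\subsection{Preparations}

Let $\pr:M\times\R\to M$ be the projection. We consider the smooth maps
\begin{align*}
\Phi&:M\times\R\to M\;,&\Phi(x,\tau)&:=\phi_H^\tau(\phi(x))\;,\\
\pi&:M\times\R\to\R^2\;,&\pi(x,\tau)&:=\big(H(\phi(x)),\tau\big)\;,
\end{align*}
and the closed set $\Lambda:=\{\Phi=\pr\}$. On $\Lambda$ we have $H(\phi(x))=H(x)$, so $Z=\pi(\Lambda)$. Each map $\Phi(\cdot,\tau)$ is symplectic, $\partial_\tau\Phi=X_H\circ\Phi$, and $H\circ\Phi=H\circ\phi\circ\pr$. Therefore
\begin{equation}\label{eqn:pullback}
\Phi^*\om-\pr^*\om=\pm\,\pi^*(dE\wedge d\tau)\;,
\end{equation}
where the sign depends only on the convention for $X_H$.

\begin{Lemma}\label{lemma:induction}
For every smooth submanifold $Y\subset M\times\R$ the set $\pi(\Lambda\cap Y)$ has measure zero.
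\end{Lemma}

\begin{proof}
We argue by induction on $\dim Y$. If $\dim Y\leq1$, then already $\pi(Y)$ has measure zero. In general let $\Lambda_0$ be the set of points $y\in\Lambda\cap Y$ at which $d\Phi$ and $d\pr$ agree on $T_yY$.

At a point $y\in\Lambda_0$ the left hand side of \eqref{eqn:pullback} vanishes on $T_yY$. Hence $y$ is a critical point of $\pi|_Y$. By Sard's theorem $\pi(\Lambda_0)$ has measure zero.

Let $y\in(\Lambda\cap Y)\setminus\Lambda_0$. In a chart of $M$ around $\Phi(y)=\pr(y)$, some component of $(\Phi-\pr)|_Y$ has non-zero differential at $y$. Near $y$ its zero set is a hypersurface in $Y$ which contains $\Lambda\cap Y$. Countably many such hypersurfaces cover $(\Lambda\cap Y)\setminus\Lambda_0$, and the induction hypothesis applies to each of them.
\end{proof}

\subsection{Proof of Proposition \ref{prop:null}}

Lemma \ref{lemma:induction} with $Y=M\times\R$ shows that $Z=\pi(\Lambda)$ has measure zero. By Fubini's theorem almost all of its slices $\RR(E)$ have measure zero. \qed

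\end{document}
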